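\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fin}{\mathrm{fin}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Imaginaries in MSO on infinite words and trees]{Imaginaries in monadic second order logic\\ on infinite words and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logics S1S and S2S are the first-order theories of two power set algebras, that of the natural numbers and that of the infinite binary tree. We study their imaginaries, that is, the classes of definable equivalence relations.

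We prove that S1S eliminates imaginaries once the single sort $\Pow(\omega)/\fin$ is added, and that no finite collection of sorts does the same for S2S. We also prove that an S2S-definable equivalence relation has either countably many classes or a perfect set of inequivalent elements. In the first case its classes are coded by finite sets, uniformly in parameters.

It follows that the countable structures interpretable in S2S are exactly the tree-automatic ones, that the interpretable ordinals are those below $\omega^{\omega^\omega}$, and that cardinality and counting quantifiers can be eliminated from all interpretations.
\end{abstract}
\maketitle

\section{Introduction}

The decidability theorems of B\"uchi \cite{Buc} and Rabin \cite{Rab} can be read as statements about two first-order structures: the power set algebra $\Pow(\omega)$ of the natural numbers with successor, and the power set algebra $\Pow(\T)$ of the binary tree with its two successors. Ghilardi and van Gool \cite{GvG1,GvG2} showed that, with a few temporal operators in the signature, their theories S1S and S2S are model companions of universal theories of temporal algebras. This gives a normal form for definable sets.

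The two decidability theorems are usually applied through interpretations, and the universe of an interpreted structure is a definable set divided by a definable equivalence relation. The elements of such quotients are called \emph{imaginaries}. Describing them is a basic task in the model theory of any structure whose definable sets are understood. For algebraically closed fields they add nothing \cite{Poi}, while valued fields require infinitely many new sorts \cite{HHM}. For monadic logic they do add something: Hjorth, Khoussainov, Montalb\'an and Nies \cite{HKMN} used $\Pow(\omega)/\fin$ to build an interpretable structure that cannot be interpreted without a quotient.

In this paper we show that, on words, this example accounts for everything: each imaginary of S1S is coded by a tuple of sets and of sets modulo finite (Theorem~\ref{thm:words}). On trees, no finite collection of sorts is enough (Theorem~\ref{thm:negative}). Nevertheless, a quotient of $\Pow(\T)$ with no perfect set of inequivalent elements is countable, and its elements can be coded by finite sets (Theorem~\ref{thm:trees}). This determines which countable structures, which ordinals and which power set algebras can be interpreted in S2S.

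Structures interpretable in S1S and S2S are also called $\omega$-automatic and $\omega$-tree-automatic; see the survey \cite{BGR}. The closest earlier result is due to B\'ar\'any, Kaiser and Rubin \cite{BKRu}, who, extending \cite{KL}, analysed the countable quotients and the counting quantifiers of S1S. On trees, the results known to us concern definable sets without a quotient \cite{Niw,BKRa,FT,RR}, quotients of families of finite sets \cite{CL}, or trees with countably many branches \cite{RR}. The general case presents two obstacles. First, S2S has no definable choice function \cite{GS}. Second, its definable relations need not be coanalytic, so Silver's dichotomy \cite{Sil}, which already fails for analytic relations, does not apply to them.

Section~\ref{sec:statement} states the three theorems, and Sections~\ref{sec:words}, \ref{sec:negative} and~\ref{sec:trees} prove them, independently of one another. Section~\ref{sec:consequences} derives the consequences for interpretations. Section~\ref{sec:conclusions} lists what remains open.

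\section{Definitions and statement of the main theorems}\label{sec:statement}

Alphabets are finite, non-empty and linearly ordered. Let $\T=\{0,1\}^*$, with the prefix order. A \emph{word} is an element of some $\Sigma^\omega$, and a \emph{tree} is an element of some $\Sigma^{\T}$; both spaces carry the product topology. We identify words and trees with tuples of sets. Thus first-order definability in $\Pow(\omega)$ or $\Pow(\T)$ is the same as definability in S1S or S2S. Definitions and interpretations have no parameters unless we say so, and interpreted structures have finite signatures.

We take equivalence relations to be total. One that is given on a definable subset is extended by making the complement, if non-empty, one more class. For words, $x=^*y$ means that $x(n)=y(n)$ for all large $n$.

\begin{theorem}\label{thm:words}
For every definable equivalence relation $E$ on words there are definable maps $f,g$ from words to words such that
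\[ x\,E\,y \iff f(x)=f(y) \text{ and } g(x)=^*g(y). \]
That is, S1S eliminates imaginaries in the sorts $\Pow(\omega)$ and $\Pow(\omega)/\fin$.
\end{theorem}

Since S1S is decidable, formulas for $f$ and $g$ can be found effectively. Parameters are covered by treating them as part of $x$.

Call a map into a quotient \emph{definable} if the relation ``$y$ represents the image of $x$'' is definable. In the next theorem, equality may be one of the $F_i$.

\begin{theorem}\label{thm:negative}
Let $F_1,\dots,F_m$ be definable equivalence relations on trees. Some definable equivalence relation on trees is not the kernel of any definable map into a finite product, with repetitions allowed, of the quotients by the $F_i$.
\end{theorem}

The third theorem needs a way to produce infinite trees from finite data. A \emph{$v$-tree} is a labelling of the cone $v\T$, and $x|v$ is the restriction of $x$ to this cone.

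\begin{definition}
A \emph{stock} over $\Sigma$, with finite state set $Q$, is a map $w\colon\T\times Q\to\Sigma\times Q\times Q$. It determines a $v$-tree $w[v,q]$ for all $v$ and $q$: if $w(v,q)=(a,q_0,q_1)$, then $w[v,q]$ has label $a$ at $v$ and restricts to $w[v0,q_0]$ and $w[v1,q_1]$. We put $w[v]=\{w[v,q] : q\in Q\}$.

A \emph{code} $c$ is a finite non-empty prefix-closed subset of $\T$ in which every node has zero or two children, with inner nodes labelled in $\Sigma$ and leaves labelled in $Q$. The tree $c*w$ is obtained by replacing each leaf $v$, labelled $q$, by $w[v,q]$.
\end{definition}

A stock is itself a tree over a finite alphabet, a code is a tuple of finite sets, and the relation $x=c*w$ is definable.

\begin{theorem}\label{thm:trees}
Let $E_z$ be a definable family of equivalence relations on $\Sigma^{\T}$, indexed by trees $z$. One can compute a finite set $Q$ and a formula $\kappa(c,w,z)$ such that, for every $z$, the following are equivalent:
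\begin{enumerate}
\item there is no non-empty perfect set of pairwise $E_z$-inequivalent trees;
\item $E_z$ has countably many classes;
\item there is a stock $w$ with state set $Q$ such that each class contains $c*w$ for exactly one code $c$ satisfying $\kappa(c,w,z)$.
\end{enumerate}
\end{theorem}

We finish this section with the classical facts that we use. For nodes $u<v$, the \emph{context} $x[u,v)$ is $x|u$ with the cone of $v$ replaced by an unlabelled leaf, the hole. Roots and holes are named by constants. Contexts are concatenated by filling holes, and an infinite concatenation is a tree. The \emph{$k$-type} $\tp_k$ of a finite or infinite word, a context or a $v$-tree is the set of monadic sentences of quantifier rank at most $k$ that it satisfies. A tuple of labellings of one domain counts as a single labelling.

\begin{itemize}
\item[(F1)] \emph{Composition} \cite{She,Gur}. For a fixed alphabet there are finitely many $k$-types, each effectively defined by a sentence. The type of a finite or infinite concatenation of non-empty finite words, or of contexts, is determined by the sequence of their types. The infinite sequences yielding a given type form an $\omega$-regular set. Replacing a subtree by one of the same type preserves the type of a tree or context.
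\item[(F2)] \emph{Words.} Definable, equivalently $\omega$-regular, sets of words are Borel \cite{GTW}; hence so are definable maps. S1S has definable Skolem functions \cite{Sie,LS}.
\item[(F3)] \emph{Trees} \cite{Rab,GTW}. S2S is decidable, and its formulas translate effectively into non-deterministic parity automata. Every non-empty definable set of trees has a definable element. In a parity game, each player has one positional strategy that wins from all of that player's winning positions.
\end{itemize}

\section{One additional sort suffices for words}\label{sec:words}

We prove Theorem~\ref{thm:words} in three steps.
\begin{enumerate}
\item We code definable sets of finite words, both exactly and up to an initial segment (Subsection~\ref{ss:finite}).
\item We attach two such sets to each class, and show that they determine the class up to boundedly many possibilities (Subsection~\ref{ss:invariants}).
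\item We separate the remaining possibilities (Subsection~\ref{ss:proofwords}).
\end{enumerate}

\subsection{Coding sets of finite words}\label{ss:finite}
A \emph{located word} is a pair $(m,u)$ with $m\in\omega$ and $u$ a finite word, which we picture as occupying the interval $[m,m+|u|)$. For a set $W$ of located words, let $W^{\ge m}$ consist of its members that start at $m$ or later. Write $W\doteq W'$ if $W^{\ge m}=W'^{\ge m}$ for some $m$.

\begin{lemma}\label{lem:finite}
Let $W_x$ be a definable family of sets of located words. There are definable maps $f,g$ such that $f(x)=f(x')$ if and only if $W_x=W_{x'}$, and $g(x)=^*g(x')$ if and only if $W_x\doteq W_{x'}$.
\end{lemma}

\begin{proof}
Fix $x$. The \emph{residual} of $(l,u)$ is $\{v : (l,uv)\in W_x\}$. For $m\le n$, let $\Res_m(n)$ be the set of residuals of the pairs $(l,u)$ with $l\ge m$ and $l+|u|=n$. By (F1), its size is bounded by a number $N$ independent of $x,m,n$. Order it by comparing two residuals at the length-lexicographically first word on which they differ, and number its elements accordingly.

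Let the letter $\lambda_m(n)$ record, in this numbering:
\begin{itemize}
\item which element of $\Res_m(n)$ is the residual of $(n,\varepsilon)$;
\item which elements contain the empty word $\varepsilon$;
\item for each letter $a$, the map $r\mapsto\{v: av\in r\}$ from $\Res_m(n)$ to $\Res_m(n+1)$.
\end{itemize}
For $n<m$ let $\lambda_m(n)$ be a dummy letter. The word $\lambda_m$ is over a fixed finite alphabet, is uniformly definable from $x$ and $m$, and depends only on $W_x^{\ge m}$. Conversely, for $n\ge m$, its letters from position $n$ on determine $W_x^{\ge n}$. So $f(x)=\lambda_0$ is as required.

For $m\le m'\le n$ we have $\Res_{m'}(n)\subseteq\Res_m(n)$, and equality at $n$ implies equality at $n+1$. Thus either $\lambda_m=^*\lambda_{m'}$, or the inclusion is strict for all $n\ge m'$. Since the sets have at most $N$ elements, the second case cannot hold for all consecutive terms of an infinite increasing sequence. Hence there is a least $m$ such that $\lambda_m=^*\lambda_{m'}$ for all $m'\ge m$. Put $g(x)=\lambda_m$ for this $m$.

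If $W_x\doteq W_{x'}$, then $x$ and $x'$ have the same $\lambda_{m'}$ for large $m'$, so $g(x)=^*g(x')$. The converse holds because, for large $n$, the letters of $g(x)$ from $n$ on determine $W_x^{\ge n}$.
\end{proof}

\subsection{Two invariants of a class}\label{ss:invariants}
\textbf{Notation.} Let $E$ be defined on $\Sigma^\omega$ by a formula of rank $k$, and let $L_x$ be the class of $x$. The $k$-types of non-empty finite words over $\Sigma\times\Sigma$ form a finite semigroup, of size $C$, say. An infinite sequence of such types is \emph{accepting} if a concatenation of words of these types belongs to $E$. The \emph{$x$-type} of a word $u$ placed on $[m,n)$ is $\tp_k(x[m,n),u)$. So $y\in L_x$ exactly when the $x$-types along a factorization of $y$ form an accepting sequence.

The first invariant is the set $A_x$ of located words $(0,(u,u'))$ over $\Sigma\times\Sigma$ such that $uy\in L_x\Leftrightarrow u'y\in L_x$ for all $y$. It depends only on $L_x$.

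The second is a position-dependent version of Arnold's syntactic congruence \cite{Arn}. Let $S_x(m,n)$ be the set of all $x$-types of words on $[m,n)$. By Ramsey's theorem there are an infinite set $H\subseteq\omega\setminus\{0\}$ and sets $P,S$ of types with
\[ S_x(0,h)=P \quad\text{and}\quad S_x(h,h')=S \qquad\text{for all } h<h' \text{ in } H. \]
Then $PS=P$ and $SS=S$. By (F2), we choose $H=H_x$ definably from $x$. An \emph{$H$-interval} is an interval $[h,h')$ with $h<h'$ in $H$. Note that \emph{every type in $S$ is realized on every $H$-interval}.

\begin{definition}
A pair $(s,s')\in S^2$ is \emph{interchangeable} if the following holds. Whenever $p\in P$ and $(a_i),(b_i)$ are sequences in $S$ such that, for each $i$, either $a_i=b_i$ or $(a_i,b_i)=(s,s')$, the sequence $(p,a_0,a_1,\dots)$ is accepting if and only if $(p,b_0,b_1,\dots)$ is.

A \emph{rule} is a non-empty located word $(m,(u,u'))$ over $\Sigma\times\Sigma$. Applying it to a word that carries $u$ at position $m$ replaces that occurrence by $u'$. If $m\ge\min H$, the \emph{hull} of the rule is the least $H$-interval containing its interval.

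The set $R_x$ consists of the rules with $m\ge\min H$ such that, for all words $a,b$ filling the rest of the hull, the $x$-types of $aub$ and $au'b$ form an interchangeable pair.
\end{definition}

Interchangeability depends only on the finite datum $(P,S,s,s')$, so the family $R_x$ is definable. The next lemma describes it in terms of $L_x$ alone. A set of rules on pairwise disjoint intervals is \emph{harmless} for $L$ if applying any number of them to a word, finitely or infinitely many, never changes membership in $L$.

\begin{lemma}\label{lem:harmless}
\leavevmode
\begin{enumerate}
\item A set of rules from $R_x$ with pairwise disjoint hulls is harmless for $L_x$.
\item An infinite set of rules outside $R_x$, on pairwise disjoint intervals, is not harmless for $L_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each rule that is applied changes the $x$-type on its hull from some $s$ to some $s'$, where $(s,s')$ is interchangeable. There are finitely many such pairs. Apply the rules in finitely many rounds, one for each pair. Factorizing $\omega$ into $[0,\min H)$ and $H$-intervals, among them all the hulls, we see that each round preserves membership.

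(ii) By passing to an infinite subset, we may assume that the hulls $I_0<I_1<\cdots$ exist and are separated by non-empty gaps, and that one non-interchangeable pair $(s,s')$ arises from every rule by a suitable filling of its hull.

Let $p,(a_i),(b_i)$ witness that $(s,s')$ is not interchangeable. Pass from $(a_i)$ to $(b_i)$ by changing first the even and then the odd entries. One of these steps changes acceptance. We may therefore assume that no two of the indices $j_0<j_1<\cdots$ at which the sequences differ are consecutive.

Define words $y,y'$ as follows. For each index $j_r$, put on $I_r$ the two sides of the filled rule, of types $s$ and $s'$. Elsewhere $y$ and $y'$ agree. Before $I_0$ they have type $pa_0\cdots a_{j_0-1}\in P$. Between $I_r$ and $I_{r+1}$ they have type $a_{j_r+1}\cdots a_{j_{r+1}-1}\in S$. If there is a last index $j_r$, realize the remaining $a_i$ on consecutive $H$-intervals after $I_r$. Then $y'$ arises from $y$ by applying rules of the given set, and exactly one of the two words is in $L_x$.
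\end{proof}

\begin{lemma}\label{lem:invariant}
If $x\,E\,x'$, then $R_x\doteq R_{x'}$.
\end{lemma}

\begin{proof}
Otherwise we may assume, by symmetry, that $R_x\setminus R_{x'}$ contains rules starting arbitrarily late. Choose infinitely many with pairwise disjoint $H_x$-hulls. By Lemma~\ref{lem:harmless}, they are harmless for $L_x$ but not for $L_{x'}=L_x$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For each $x$, the words $x'$ with $A_{x'}=A_x$ and $R_{x'}\doteq R_x$ lie in at most $2^{C^2}$ classes.
\end{lemma}

\begin{proof}
For types $p,e$, let $Y(p,e)$ be the set of words $y$ for which there are $h_0<h_1<\cdots$ in $H_x$ such that $y$ has $x$-type $p$ on every $[0,h_i)$ and $x$-type $e$ on every $[h_i,h_j)$ with $i<j$. By Ramsey's theorem these $C^2$ sets cover $\Sigma^\omega$. It suffices to show, for $x'$ as in the statement, that each non-empty $Y(p,e)$ is contained in $L_{x'}$ or disjoint from it.

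Here $e\in S$ is idempotent and $pe=p$. Fix a word $t$ of $x$-type $e$ on every $H_x$-interval. Given $y\in Y(p,e)$, thin out its sequence $(h_i)$ so that $h_0\ge\min H_{x'}$, the sets $R_x^{\ge h_0}$ and $R_{x'}^{\ge h_0}$ coincide, and every $[h_i,h_{i+1})$ meets $H_{x'}$.

The rule $r_i$ replacing $y[h_i,h_{i+1})$ by $t[h_i,h_{i+1})$ is in $R_x$, because both sides have $x$-type $e$. Hence it is in $R_{x'}$. The $r_i$ with $i$ even have pairwise disjoint $H_{x'}$-hulls, and so do those with $i$ odd. Two applications of Lemma~\ref{lem:harmless}(i) give
\[ y\in L_{x'} \iff \hat y:=y[0,h_0)\,t[h_0,\infty)\in L_{x'}. \]

Now let $y_1,y_2\in Y(p,e)$. For large $h\in H_x$, the words $\hat y_1,\hat y_2$ agree from $h$ on, and their prefixes of length $h$ both have $x$-type $p$. This pair of prefixes is therefore in $A_x=A_{x'}$. So $\hat y_1\in L_{x'}$ if and only if $\hat y_2\in L_{x'}$.
\end{proof}

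\subsection{Proof of Theorem~\ref{thm:words}}\label{ss:proofwords}
By Lemma~\ref{lem:finite}, let $f(x)$ code $A_x$ exactly, and let $g_0(x)$, modulo $=^*$, code $R_x$ modulo $\doteq$. By Lemmas~\ref{lem:invariant} and~\ref{lem:bounded}, each set
\[ \{x : f(x)=a \text{ and } g_0(x)=^*b\} \]
is a union of at most $N=2^{C^2}$ classes. By (F2), there are definable maps $s_1,\dots,s_N$ such that each of these classes contains some $s_i(a,b)$.

Let $b^{(n)}$ be the word $b$ with its first $n$ letters replaced by the least letter of the alphabet. Define
\[ g_1(x)(n)=\text{the least } i \text{ such that } x\,E\,s_i\big(f(x),g_0(x)^{(n)}\big), \]
and put $g=(g_0,g_1)$. This map is definable.

If $x\,E\,y$, then $f(x)=f(y)$, and $g_0(x)^{(n)}=g_0(y)^{(n)}$ for all large $n$. Hence $g(x)=^*g(y)$. Conversely, suppose that $f(x)=f(y)$ and $g(x)=^*g(y)$. For large $n$ and $i=g_1(x)(n)$, both $x$ and $y$ are equivalent to $s_i(f(x),g_0(x)^{(n)})$. \qed

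\section{Finitely many sorts do not suffice for trees}\label{sec:negative}

The obstruction is that information at infinity on two different branches can only be compared through a finite amount of data at the root.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $k$ bound the ranks of formulas for the $F_i$. Choose a prime $p$ that exceeds the number of $k$-types of pairs of trees over each of their alphabets. For trees over $\Z/p$, let $x\,E\,y$ mean that there is $c\in\Z/p$ such that
\[ y(d0^n)=x(d0^n)+c \qquad\text{for } d=0,1 \text{ and all large } n. \]
Suppose that $E$ is the kernel of a tuple of definable maps, each into the quotient by some $F_i$. Let $l$ bound the ranks of the formulas defining these maps. Let $l'$ be so large that the $l'$-type of a tree $t$ determines which $l$-types $\tp_l(t,t')$ occur, as $t'$ ranges over the trees over the alphabets of the $F_i$.

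For a word $\alpha$ over $\Z/p$, let $t(\alpha)$ be the tree carrying $\alpha$ on its leftmost branch and $0$ elsewhere. By (F1) and (F2), the map $\alpha\mapsto\tp_{l'}(t(\alpha))$ has finitely many fibres, all Borel. So one fibre is comeagre among the words extending some finite word $u$. Adding a constant to all letters after $u$ is a homeomorphism of this set of words. Hence there are $\alpha_i$, for $i\in\Z/p$, with $\alpha_i=^*\alpha_0+i$, such that all $t(\alpha_i)$ have the same $l'$-type.

Let $x_{ij}$ have root label $0$ and immediate subtrees $t(\alpha_i),t(\alpha_j)$. Then $x_{ij}\,E\,x_{i'j'}$ if and only if $i-j=i'-j'$.

Consider one of our maps, with values in the quotient by $F$. Let its value at $x_{00}$ be represented by the tree $(a,A_0,B_0)$ with root label $a$ and immediate subtrees $A_0,B_0$. By the choice of $l'$, there are $A_i,B_j$ with
\[ \tp_l(t(\alpha_i),A_i)=\tp_l(t(\alpha_0),A_0),\qquad \tp_l(t(\alpha_j),B_j)=\tp_l(t(\alpha_0),B_0). \]
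By (F1), $(a,A_i,B_j)$ represents the value at $x_{ij}$. This value depends only on $i-j$; call it $\gamma(i-j)$.

By the choice of $p$, there are $i\ne i'$ with $\tp_k(A_0,A_i)=\tp_k(A_0,A_{i'})$. For every $j$ we have $(a,A_0,B_j)\,F\,(a,A_i,B_{j+i})$. By (F1), also $(a,A_0,B_j)\,F\,(a,A_{i'},B_{j+i})$, that is, $\gamma(-j)=\gamma(i'-i-j)$. As $p$ is prime, $\gamma$ is constant.

Thus each of our maps takes the same value at $x_{00}$ and $x_{10}$, although these trees are inequivalent.
\end{proof}

\section{Countable quotients of trees are coded by finite sets}\label{sec:trees}

In Theorem~\ref{thm:trees}, the implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. We prove (i)$\Rightarrow$(iii). We first reduce (i) to a condition on trees that vary along one branch only. From it we obtain a stock that is adequate near every branch, and K\"onig's lemma then provides the codes. The separate treatment of antichains and of single branches follows \cite{BKRa}.

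\medskip
\textbf{Notation.} Fix $z$, write $E$ for $E_z$, and let $k$ be the rank of the formula defining the family. Types without an index are $k$-types. A \emph{side node} of a branch $\pi$ is a node off $\pi$ whose parent is on $\pi$. The \emph{union} of finitely many stocks is formed on the disjoint union of their state sets.

\subsection{Stocks and linear trees}

\begin{lemma}\label{lem:stock}
Let $\psi(v,s,p)$ be a formula about a node $v$, a $v$-tree $s$ and a tree $p$. One can compute a finite set $Q$ such that for every $p$ there is a stock $w$, with state set $Q$, with the following property: for each $v$, if $\psi(v,s,p)$ holds for some $s$, then it holds for some $s\in w[v]$.
\end{lemma}

\begin{proof}
By (F1), for suitable $l$ and for fixed $v$ and $p$, the truth of $\psi$ depends only on $\tp_l(s,p|v)$. Take a parity automaton for each $l$-type, and let $Q$ be the disjoint union of their state sets.

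Consider the following parity game on $\T\times Q$. At $(v,q)$, the first player chooses a letter $a$ and a transition $(q,(a,p(v)),q_0,q_1)$. The second player then moves to $(v0,q_0)$ or $(v1,q_1)$. The first player wins from $(v,q)$ exactly when some $(s,p|v)$ is accepted from $q$. A positional strategy as in (F3), extended arbitrarily to the losing positions, is a stock $w$. At each winning position, $(w[v,q],p|v)$ is accepted from $q$.
\end{proof}

By taking unions, the lemma applies to finitely many formulas at once. It also applies to tuples $s$, since a stock over $\Sigma^n$ splits into $n$ stocks over $\Sigma$.

Call a tree $x$ \emph{$w$-linear} if there is a branch such that $x|u\in w[u]$ for all its side nodes $u$. Such a tree is described by a word $\xi$ over $\{0,1\}\times\Sigma\times Q$, listing the directions of the branch, the labels on it, and the states at its side nodes. The resulting map $\xi\mapsto x_\xi$ is continuous.

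\begin{lemma}\label{lem:borel}
If a binary relation $R$ on trees is definable with parameters, then $\{(\xi,\xi') : x_\xi\,R\,x_{\xi'}\}$ is Borel.
\end{lemma}

\begin{proof}
Take types of the rank of the defining formula, with the parameters included. If $\xi$ and $\xi'$ describe the same branch, cut $(x_\xi,x_{\xi'})$ into contexts at all nodes of this branch. The sequence of their types depends continuously on $(\xi,\xi')$. By (F1) and (F2), the type of the pair is a Borel function of $(\xi,\xi')$.

Otherwise the branches separate at a node $v$. There are countably many possibilities for $v$ and for the first $|v|+1$ letters of $\xi$ and $\xi'$. Once these are fixed, the type of the pair is determined by the types of its restrictions to the cones of $v0$ and $v1$. On each of these cones one of the two trees is fixed, and the preceding argument applies along the branch of the other.
\end{proof}

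Silver's theorem \cite{Sil} says that a Borel equivalence relation on a Polish space has countably many classes or admits a Cantor set of pairwise inequivalent points. Apply it to the relation $x_\xi\,E\,x_{\xi'}$. The image of such a Cantor set would be a perfect set of inequivalent trees. Hence condition (i) implies:
\begin{equation}\tag{$\star$}\label{eq:star}
\text{for every stock $w$, the $w$-linear trees lie in countably many classes.}
\end{equation}
For the rest of this section we assume only \eqref{eq:star}.

\subsection{Exchanging contexts along a branch}
The idea of shuffling two words with the same diagonal idempotent is from \cite{BKRu}, and Lemma~\ref{lem:basis} is the main lemma of that paper transposed to a branch. Using a chain of shuffles gives a short proof, and also the first conclusion of the next lemma.

\begin{lemma}\label{lem:exchange}
Let $x,y$ be trees and $v_0<v_1<\cdots$ nodes. Suppose there are types $e,d$, with $e$ idempotent, such that on every context $[v_i,v_{i+1})$ the triples $(x,x,z)$ and $(y,y,z)$ have type $e$, and $(x,y,z)$ has type $d$. For $U\subseteq\omega$, let $x_U$ be $x$ with $x[v_i,v_{i+1})$ replaced by $y[v_i,v_{i+1})$ for all $i\in U$. Then
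\[ x\,E\,x_{\{1\}} \qquad\text{and}\qquad x\,E\,x_{\omega\setminus\{0\}}. \]
\end{lemma}

\begin{proof}
Call $(U,U')$ \emph{sparse} if $U\subseteq U'$, $0\notin U'$, and $U'\setminus U$ is infinite and contains no two consecutive numbers. For a sparse pair, $(x_U,x_{U'},z)$ equals $(x,x,z)$ outside the cone of $v_0$. Inside that cone, after grouping contexts, it has types $e,d,e,d,\dots$. So the truth value of $x_U\,E\,x_{U'}$ is the same for all sparse pairs.

Enumerate the rationals as $q_0,q_1,\dots$, and put $U_r=\{2n+1 : q_n<r\}$ for each real $r$. All trees $x_U$ are $w$-linear for the stock with $w[v]=\{x|v,y|v\}$. By \eqref{eq:star}, there are $r<r'$ with $x_{U_r}\,E\,x_{U_{r'}}$. The pair $(U_r,U_{r'})$ is sparse, so every sparse pair gives equivalent trees.

Let $O$ be the set of odd numbers. The pairs $(\emptyset,O)$, $(\{1\},O)$ and $(O,\omega\setminus\{0\})$ are sparse, and $x_\emptyset=x$. Symmetry and transitivity of $E$ finish the proof.
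\end{proof}

A finite tuple of trees is a \emph{basis at a branch $\pi$} if every class contains a tree that agrees with one of them on the cone of some node of $\pi$. This property depends only on the restrictions of the tuple to the cone of any one $v\in\pi$, so it makes sense for $v$-trees. Let $C$ be the number of types of contexts of triples $(x,y,z)$.

\begin{lemma}\label{lem:basis}
At every branch there is a basis of $C$ trees.
\end{lemma}

\begin{proof}
Suppose that there is none at $\pi$. Choose successively $y_0,\dots,y_C$ so that, for $i<j$, no tree equivalent to $y_j$ agrees with $y_i$ on the cone of a node of $\pi$. By Ramsey's theorem there are $v_0<v_1<\cdots$ on $\pi$ such that the type of $(y_i,y_j,z)$ on $[v_m,v_n)$, for $m<n$, depends only on $i$ and $j$. These types are idempotent.

For some $i<j$, the types of $(y_i,y_i,z)$ and $(y_j,y_j,z)$ coincide. Apply Lemma~\ref{lem:exchange} with $x=y_j$ and $y=y_i$. Then $x_{\omega\setminus\{0\}}$ is equivalent to $y_j$ and agrees with $y_i$ on the cone of $v_1$, a contradiction.
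\end{proof}

\subsection{One stock for all branches}
Say that a stock $w$ \emph{meets a class $K$ at $v$} if $x|v\in w[v]$ for some $x\in K$. It then meets $K$ at all descendants of $v$.

By Lemma~\ref{lem:stock}, fix a stock $w_0$ such that, for every node $v$ and $v$-tree $s$, some $s'\in w_0[v]$ satisfies
\[ \tp(s',s',z|v)=\tp(s,s,z|v). \]
A branch is \emph{exceptional for $K$} if $w_0$ meets $K$ at none of its nodes.

\begin{lemma}\label{lem:exceptional}
Each class has finitely many exceptional branches. Only countably many branches are exceptional for some class.
\end{lemma}

\begin{proof}
Suppose that $K$ has infinitely many exceptional branches. They accumulate at a branch $\pi$. So $\pi$ has side nodes $u_0,u_1,\dots$, with parents $t_0<t_1<\cdots$, at none of which $w_0$ meets $K$.

Fix $x\in K$. Choose $s_n\in w_0[u_n]$ for the $u_n$-tree $x|u_n$ as in the definition of $w_0$, and let $x^n$ be $x$ with $x|u_n$ replaced by $s_n$. Colour each pair $m<n$ by the types of $(x,x,z)$ and $(x,x^m,z)$ on $[t_m,t_n)$. Take a homogeneous sequence $n_0<n_1<\cdots$.

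Put $v_i=t_{n_i}$, and let $y$ be $x$ with the replacements at all $u_{n_i}$ carried out. On $[v_i,v_{i+1})$ the tree $y$ equals $x^{n_i}$, and $(y,y,z)$ has the same type as $(x,x,z)$ by (F1). Thus Lemma~\ref{lem:exchange} applies, and gives $x^{n_1}=x_{\{1\}}\in K$. So $w_0$ meets $K$ at $u_{n_1}$, a contradiction.

For the second statement, the relation ``$\pi$ is exceptional for the class of $x$'' is defined from $z$ and $w_0$ by a formula of some rank $l$. By Lemma~\ref{lem:stock}, take a stock $w'$ such that, for each $u$, every type $\tp_l(s,z|u,w_0|u)$ is attained by some $s\in w'[u]$.

Suppose $\pi$ is exceptional for the class of $x$. Replace the subtrees of $x$ at all side nodes of $\pi$ by members of $w'$ of the same type. By (F1), applied to the contexts between consecutive nodes of $\pi$, the branch $\pi$ is exceptional for the class of the resulting $w'$-linear tree. By \eqref{eq:star} there are countably many such classes, and the first statement applies to each.
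\end{proof}

\begin{lemma}\label{lem:cover}
There is a stock $w_1$, whose state set is computable from the formula for $E$ and independent of $z$, that meets every class at some node of every branch.
\end{lemma}

\begin{proof}
List the exceptional branches without repetition as $\pi_0,\pi_1,\dots$. Choose $b_n\in\pi_n$ lying on no $\pi_m$ with $m<n$. The final segments $\{v\in\pi_n : v\ge b_n\}$ are pairwise disjoint. Hence a single tree $\delta\colon\T\to\{0,1\}$ gives, at each node of each segment, the direction in which that segment continues. Let $\pi(v)$ be the branch through $v$ that follows $\delta$ from $v$ on. Then $\pi(b_n)=\pi_n$.

Apply Lemma~\ref{lem:stock}, with parameters $z$ and $\delta$, to the formula ``the $C$-tuple $s$ of $v$-trees is a basis at $\pi(v)$''. Let $w_1$ be the union of the resulting stocks and $w_0$. By Lemma~\ref{lem:basis}, $w_1[b_n]$ contains a basis at $\pi_n$. So $w_1$ meets every class at some node of $\pi_n$. On all other branches, $w_0$ already does so.
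\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}
Apply Lemma~\ref{lem:stock} once more, with parameters $z$ and $w_1$. We obtain a stock $w_2$ such that, for every $v$, every $t\in w_1[v]$ and every $v$-tree $s$, some $s'\in w_2[v]$ satisfies
\[ \tp(t,s',z|v)=\tp(t,s,z|v). \]
Let $w$ be the union of $w_1$ and $w_2$. Its state set $Q$ is computable from the formula for $E$ and does not depend on $z$.

\medskip
\textbf{Claim.} If $w_1$ meets $K$ at $v$ and $y\in K$, then $y|v$ can be replaced by a member of $w[v]$ without leaving $K$.

\smallskip
\emph{Proof of Claim.} Take $x\in K$ with $x|v\in w_1[v]$. Choose $s'\in w_2[v]$ as above, for $t=x|v$ and $s=y|v$. Let $y'$ be $y$ with $y|v$ replaced by $s'$. By (F1), $(x,y',z)$ and $(x,y,z)$ have the same type, so $x\,E\,y'$.

\medskip
Let $D(K)$ be the set of nodes at which $w_1$ does not meet $K$. It is prefix-closed, and contains no branch by Lemma~\ref{lem:cover}. By K\"onig's lemma it is finite. (A similar canonical finite set is used for quotients of finite sets in \cite{CL}.) Start from any $y\in K$ and apply the Claim successively at the finitely many minimal nodes outside $D(K)$. This produces a code $c$, with $D(K)$ as its set of inner nodes, such that $c*w\in K$.

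There are finitely many codes with these inner nodes. Order them by their labels at the lexicographically first node where they differ. Let $\kappa(c,w,z)$ say that, for $K$ the class of $c*w$, the code $c$ is the least one that has inner nodes $D(K)$ and satisfies $c*w\in K$. This is expressible, since $w_1$ is the restriction of $w$ to a fixed subset of $Q$. Condition (iii) follows. \qed

\section{Structures interpretable in S1S and S2S}\label{sec:consequences}

\subsection{Words}
A \emph{Borel reduction} of $E$ to $F$ is a Borel map $h$ with $x\,E\,y\Leftrightarrow h(x)\,F\,h(y)$. Let $E_0$ be equality modulo finite on $\Pow(\omega)$. By the topological zero-one law \cite{Kec}, $E_0$ has no Borel reduction to equality, and its quotient carries no Borel linear order. The following is a definable and decidable form of the Glimm--Effros dichotomy of \cite{HKL}.

\begin{corollary}\label{cor:glimm}
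Every definable equivalence relation $E$ on words is Borel reducible to $E_0$. Either $E$ has a definable set of unique representatives, or $E_0$ is Borel reducible to $E$. The alternatives are exclusive, and one can decide which holds. In particular, every linear order interpretable in $\Pow(\omega)$ is interpretable without a quotient.
\end{corollary}

\begin{proof}
Take $f,g$ from Theorem~\ref{thm:words}. For the first statement, interleave $g(x)$ with a sequence that repeats each entry of $f(x)$ infinitely often according to a fixed pattern, and write the result in binary.

Let $X(a,b)=\{x : f(x)=a,\ g(x)=^*b\}$, which is empty or a single class. By (F2), choose a definable map $s$ with $s(a,b)\in X(a,b)$ whenever possible. Put $B_a=\{b : X(a,b)\ne\emptyset\}$. Let $N$ be the number of types of finite words at the rank of a formula for $b\in B_a$. It is decidable whether some $B_a$ contains $N+1$ words that are pairwise distinct modulo $=^*$.

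Suppose that some $B_a$ does. By Ramsey's theorem, cut a final segment of $\omega$ into intervals $I_0,I_1,\dots$ so that any two of these words differ on every $I_n$, and each, paired with $a$, has a constant type on the $I_n$. Two of them, $b$ and $b'$, have the same constant type. Let $b_U$ be $b$ with the intervals $I_n$, $n\in U$, taken from $b'$. Then $b_U\in B_a$ by (F1), and $U\mapsto s(a,b_U)$ is a Borel reduction of $E_0$ to $E$.

Otherwise, (F2) gives definable maps $b_1,\dots,b_N$ such that every member of $B_a$ is eventually equal to some $b_i(a)$. Send $x$ to $s(f(x),b_i(f(x)))$, where $i$ is least with $b_i(f(x))=^*g(x)$. This definable map selects one element of each class.

The remaining assertions follow from the two facts about $E_0$ recalled above.
\end{proof}

\subsection{Trees}

\begin{corollary}\label{cor:count}
Let $E_z$ be a definable family of equivalence relations on trees. The number of classes of $E_z$ is finite, $\aleph_0$ or $2^{\aleph_0}$. Each of these three conditions on $z$ is effectively definable, and so is ``finite and congruent to $r$ modulo $m$''. Hence every structure interpretable in $\Pow(\T)$ has a decidable theory in first-order logic with the corresponding quantifiers.
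\end{corollary}

\begin{proof}
The trichotomy is immediate from Theorem~\ref{thm:trees}, whose condition (iii) defines countability. Given $w$ as in (iii), it remains to count the codes satisfying $\kappa$. They are finite in number exactly when their domains lie in one finite prefix-closed set $U$, and this is expressible.

In that case, pad codes with blanks and let $l$ be the rank of $\kappa$. For each node $v$ and type $\tau$, consider the number, modulo $m$, of $v$-trees $s$ that are blank outside $U$ and satisfy $\tp_l(s,w|v,z|v)=\tau$. For $v\notin U$ there is only the blank tree to count. For $v\in U$, by (F1), these numbers are determined by those at the children of $v$ and by the labels of $w,z$ at $v$. So a formula can guess and verify them, and read off the answer at the root.

The last statement follows by eliminating the new quantifiers one at a time and applying (F3).
\end{proof}

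A structure is \emph{tree-automatic} if it is isomorphic to one whose universe is a set of finite labelled trees, with universe and relations recognized by finite tree automata. Equivalently, it is interpretable, without a quotient, in the finite subsets of $\T$ \cite{BGR,CL}.

\begin{corollary}\label{cor:countable}
A countable structure is interpretable in $\Pow(\T)$ if and only if it is tree-automatic.
\end{corollary}

\begin{proof}
Finiteness is definable in $\Pow(\T)$, which gives one direction. For the other, apply Theorem~\ref{thm:trees} without parameters. The stocks satisfying (iii) form a non-empty definable set, so one of them is definable by (F3). The structure is thus isomorphic to a definable set of codes with definable relations. A finite tree automaton recognizes each of these by computing types from the leaves to the root, using (F1).
\end{proof}

Finkel and Todor\v{c}evi\'c \cite{FT} proved the first half of the next statement for interpretations without a quotient.

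\begin{corollary}\label{cor:ordinals}
An ordinal is interpretable in $\Pow(\T)$ if and only if it is smaller than $\omega^{\omega^\omega}$. It is interpretable with parameters if and only if it is countable.
\end{corollary}

\begin{proof}
Suppose a well-order is interpreted, possibly with parameters, and let $w$ be any stock. By Lemma~\ref{lem:borel}, the strict order pulls back along $\xi\mapsto x_\xi$ to a well-founded Borel relation. Such a relation has countable rank \cite[Thm.~31.1]{Kec}. This rank is the order type of the set of elements represented by $w$-linear trees, so \eqref{eq:star} holds. Section~\ref{sec:trees} derived (iii) from \eqref{eq:star}; hence the ordinal is countable.

Conversely, every countable ordinal embeds in the lexicographic order of $\T$, and the image can serve as a parameter. Without parameters, Corollary~\ref{cor:countable} reduces the statement to Delhomm\'e's theorem \cite{Del} that the tree-automatic ordinals are those below $\omega^{\omega^\omega}$.
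\end{proof}

Finally we compare the first-order view of monadic logic with the usual one. For a relational structure $\mathcal A$, let $\Pow(\mathcal A)$ be its power set, ordered by inclusion, with the relations of $\mathcal A$ on the singletons. A \emph{monadic interpretation} of $\mathcal A$ in $\T$ represents its elements by single nodes, and defines its universe and relations by monadic formulas.

\begin{corollary}\label{cor:powerset}
$\Pow(\mathcal A)$ is interpretable in $\Pow(\T)$ if and only if $\mathcal A$ has a monadic interpretation in $\T$.
\end{corollary}

\begin{proof}
One direction is clear. Suppose $\Pow(\mathcal A)$ is interpretable. Then so is $\mathcal A$, and $|\mathcal A|<|\Pow(\mathcal A)|\le2^{\aleph_0}$. By Corollary~\ref{cor:count}, $\mathcal A$ is countable, and the trees representing its finite subsets form a definable set. By Corollary~\ref{cor:countable}, the substructure of $\Pow(\mathcal A)$ consisting of the finite sets is tree-automatic. Colcombet and L\"oding \cite{CL} proved that, whenever this substructure is interpretable in the finite subsets of a binary tree, $\mathcal A$ has a weak monadic interpretation in that tree.
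\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

Together with \cite{GvG1}, Theorem~\ref{thm:words} describes both the definable sets and the definable quotients of S1S. For S2S we have described the countable quotients, but we have not classified the uncountable ones. By Theorem~\ref{thm:negative}, a classification needs infinitely many sorts. It would be interesting to find a natural family that suffices, as the geometric sorts do for valued fields.

We also do not know whether one can decide if a definable equivalence relation on trees has a definable set of unique representatives. The proof of Corollary~\ref{cor:glimm} uses Skolem functions, which S2S lacks.

Finally, $\Pow(\omega)/\fin$ is the Boolean algebra dual to $\beta\omega\setminus\omega$. Its role in Theorem~\ref{thm:words} may help to make explicit the connection with Stone duality for regular languages that was suggested in \cite{GvG1}.

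\end{document}
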